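\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Var}[Thm]{Variant}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Over}[Thm]{Overview}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\FT}{\mathfrak{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\bA}{\overline{\mathcal{A}}}
\newcommand{\CK}{\mathcal{K}}
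\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\HC}{\overline{H}_C}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\DN}{DN}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Motives on Shimura varieties and their degeneration
in the Baily--Borel compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Burgos and Wildeshaus computed the degeneration of automorphic Hodge modules along a Baily--Borel stratum, and Pink did so for $\ell$-adic sheaves. Theorem~\ref{main} lifts their formula to Voevodsky's category of motives, over the reflex field and compatibly with cup products. It applies to every representation cut out by algebraic cycles from a Kuga family, hence to all representations for PEL data of types A and C. In particular, the degeneration is a direct sum of shifted Chow motives. In Nori motives, the formula holds for all representations and all data of Hodge type.
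\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $j: M \into M^*$ be the \emph{Baily--Borel compactification} of a Shimura variety with group $G$, and $i: M_1 \into M^*$ a boundary stratum. The stratum comes with a parabolic subgroup of $G$, with unipotent radical $W_1$, and with an arithmetic subgroup $\HC$ of the Levi quotient. Write $\mu$ and $\mu_1$ for the \emph{canonical constructions}, which turn representations into sheaves on $M$ and $M_1$. Burgos and Wildeshaus proved \cite[Thm.~2.6, Prop.~2.8]{BW} that, up to the shift coming from the perverse normalization,
\begin{equation}\label{formula}
i^*j_*\,\mu(\V) \;\cong\; \bigoplus_{p,q} \mu_1 H^p\bigl(\HC, H^q(W_1,\V)\bigr)[-p-q]
\end{equation}
in the derived category of mixed Hodge modules. The $\ell$-adic formula is due to Pink \cite{P2}.

When $\mu(\V)$ is cut out by algebraic cycles from the powers of a Kuga family, it is the realization of a relative motive. Our main result, Theorem~\ref{main}, says that the summands on the right of \eqref{formula} are then motives as well, and that \eqref{formula} holds in the category $\DM(M_1)$ of \emph{rational mixed motives}. The isomorphism is defined over the reflex field, is natural in $\V$, and respects products. The theorem covers constant coefficients on every Shimura variety, and all coefficients for PEL data of types A and C. For data of Hodge type, it covers all coefficients as soon as the defining Hodge tensors are algebraic. This hypothesis is used only to give a meaning to the left hand side, and it disappears for Nori motives (Variant~\ref{nori}). We prove nothing about representations which are not known to come from motives.

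The closest earlier work is that of Wildeshaus. In \cite{W2}, he expressed the contribution of $M_1$ to the boundary motive of $M$ as the homotopy invariants of an arithmetic group acting on the motive of a mixed Shimura variety. That result concerns motives over the base field and constant coefficients, and an extension to Kuga families is indicated there. It leaves the homotopy invariants uncomputed, and $H^q(W_1,\V)$ does not appear. In \cite{W3,W4}, he showed that the motivic degeneration is of Abelian type, and that its \emph{weights} can be read off from the realizations. Ayoub and Zucker \cite{AZ} identified the Artin part of $j_*\one$. These results do not determine the extensions between the pure constituents of $i^*j_*$. The extensions lie in higher Chow groups of Abelian schemes, on which the realizations are not known to be injective. Theorem~\ref{main} says that the degeneration is nevertheless the direct sum of its constituents.

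The \emph{geometric} part of our proof follows \cite{P2,BW,W2}. As in Lan and Stroh's treatment of Pink's formula \cite{LS}, we reach non-constant coefficients by compactifying Kuga families. The \emph{homological} part must do without a $t$-structure. We replace it by motivic cohomology of weight one, that is, by units and line bundles. This suffices because the motive of a boundary chart, \emph{as an algebra}, is generated by $1$-motives. Its automorphisms therefore form a discrete group, which is detected by the Betti realization, and the action of the arithmetic group can be identified with all its higher coherences. We rely on the work of Andr\'e--Kahn \cite{AK}, O'Sullivan \cite{OS} and Iwanari \cite{I} on tensor categories.

Sections~\ref{s1} and \ref{s2} lead up to the statement. Sections~\ref{s3}--\ref{s6} supply the tools, and Section~\ref{s7} contains the proof. Overview~\ref{over} explains how the parts fit together.

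\medskip\noindent
{\bf Notations and Conventions:}
We use Shimura data in the sense of \cite{P1}. We fix a subfield $k$ of $\C$ containing the reflex field. Schemes are separated and locally of finite type over $k$; bases of Abelian schemes are smooth and of finite type. We write $\DM(S)$ for the stable $\infty$-category of motives with rational coefficients \cite{CD}, extended by Zariski descent, and $r$ for the Betti realization \cite{Ay}. For $f: X \to S$, put $h(X/S) := f_*\one_X$.

Tensor functors are $\Q$-linear and symmetric monoidal. Algebras in $\infty$-categories are $E_\infty$-algebras \cite{L}. Group actions are homotopy coherent, and $(-)^{h\Gamma}$ denotes homotopy invariants. If $\Gamma$ has a finite classifying space, this is a finite limit, so it commutes with all exact functors.

\section{Strata in the Baily--Borel compactification}\label{s1}

We adopt the setting of \cite[Section~1]{BW}. Let $(G,\FH)$ be pure Shimura data satisfying
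\begin{enumerate}
\item[$(+)$] the connected center of $G$ is isogenous to the product of a $\Q$-split torus and a torus of compact type.
\end{enumerate}
Let $K \subset G(\Af)$ be a neat open compact subgroup, and $j: M^K \into (M^K)^*$ the Baily--Borel compactification. Fix a proper admissible parabolic subgroup $Q$, a rational boundary component $(P_1,\FX_1)$ associated to $Q$, and $g \in G(\Af)$. The groups $P_1 \subset Q$ have the same unipotent radical $W_1$. Let $\pi$ be the projection modulo $W_1$, and $(G_1,\FH_1) := (P_1,\FX_1)/W_1$. Put
\begin{align*}
K_Q &:= Q(\Af) \cap gKg^{-1}, &
H_Q &:= \mathrm{Stab}_{Q(\Q)}(\FH_1) \cap P_1(\Af) K_Q,\\
K_1 &:= P_1(\Af) \cap K_Q, &
H_C &:= \mathrm{Cent}_{Q(\Q)}(\FH_1) \cap W_1(\Af) K_Q,
\end{align*}
as well as $\Delta_1 := H_Q/P_1(\Q)$ and $\HC := \pi(H_C)$. The group $\Delta_1$ acts on
\[
\pi: X := M^{K_1}(P_1,\FX_1) \longrightarrow S := M^{\pi(K_1)}(G_1,\FH_1).
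\]
By \cite[Prop.~1.1, Cor.~1.5]{BW}, $\HC$ is a normal subgroup of finite index in $\Delta_1$ which acts trivially on $S$, and $\Delta := \Delta_1/\HC$ acts freely on $S$. The stratum is the quotient:
\[
S \xrightarrow{\ \rho\ } M_1 = \Delta \backslash S \xrightarrow{\ i\ } (M^K)^* .
\]
All these objects are defined over $k$ \cite[11.10, 12.1, 12.3]{P1}. The group $\Delta_1$ is neat and arithmetic, so it has a finite classifying space \cite[11.1]{BS}. The group $\HC$ is an arithmetic subgroup of the centralizer of $G_1$ in $Q/W_1$ (cf.\ \cite[Lemma~1.2]{BW}).

By $(+)$, the weight cocharacter of $G_1$ is defined over $\Q$. Fix a lift $w: \mathbb{G}_m \to P_1$, with centralizer $L$ in $Q$. Then $Q = W_1 \rtimes L$ and $P_1 = W_1 \rtimes G_1$. The Lie algebra $\fw := \Lie W_1$ is the sum of its parts $\fu$ and $\fv$ of weights $-2$ and $-1$. We write $\mu_K(\V)$ for the local system on $M^K(\C)$ attached to a representation $\V$ of $G$. For a representation $\V$ of $L$, we write $\mu_1(\V)$ for the $\Delta_1$-equivariant local system on $S(\C)$ attached to it.

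Now fix a representation $\E$ of $G$ of Hodge type $\{(-1,0),(0,-1)\}$. It need not be faithful, and it may be zero. The choice of a $K$-stable lattice in $\E \otimes \Af$ gives a mixed Shimura variety with group $\E \rtimes G$, which is an Abelian scheme $a: A \to M^K$ \cite[2.17, 3.22]{P1}. This is the \emph{Kuga family}.

We mark the boundary objects of $A$ with a tilde. By \cite[4.12]{P1}, $w$ gives a decomposition $\E = \E_{-2} \oplus \E_{-1} \oplus \E_0$, and $G_1$ acts trivially on $\E_0$. Put $\E_{<0} := \E_{-2} \oplus \E_{-1}$. Then
\[
\tilde Q = \E \rtimes Q, \qquad \tilde P_1 = \E_{<0} \rtimes P_1, \qquad
\tilde\fw = \E_{<0} \rtimes \fw, \qquad \tilde\Delta_1 = Y \rtimes \Delta_1,
\]
where $Y$ is a lattice in $\E_0$. By strong approximation for $\E$, there is just one class of boundary data of $A$ above $(P_1,\FX_1,g)$. We obtain a $\tilde\Delta_1$-equivariant morphism $\tilde X \to X$ of mixed Shimura varieties over $S$, with a section coming from $P_1 \subset \tilde P_1$.

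Both $X$ and $\tilde X$ are torsors under split tori, over torsors under Abelian $S$-schemes \cite[3.12--3.22]{P1}, \cite[(3.10)]{P2}. We need base points for them.

\begin{Def}
A \emph{pointed torus bundle} over $S$ consists of an Abelian scheme $B \to S$, a torsor $X' \to B$ under a split torus $T$, a section $e: S \to X'$ above the zero section, and an involution $\iota$ of $X'$ above $-1_B$ which commutes with $T$ and fixes $e$. Morphisms respect $e$ and $\iota$, and are equivariant for a homomorphism of the tori.
\end{Def}

The fibre of $X'$ at $x \in S(\C)$ is aspherical, with nilpotent fundamental group. The involution splits the rational Lie algebra of this group as $H_1(T) \oplus H_1(B_x)$.

\begin{Lem}\label{pointed}
There is a morphism $\tilde X' \to X'$ of $\tilde\Delta_1$-equivariant pointed torus bundles over $S$, and there are compatible equivariant morphisms $X \to X'$ and $\tilde X \to \tilde X'$, which induce isogenies on the tori and on the Abelian schemes. The local systems of Lie algebras of $X'$ and $\tilde X'$ are $\mu_1(\fw)$ and $\mu_1(\tilde\fw)$.
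\end{Lem}

\begin{proof}
A compact subset of $W_1(\Af)$ generates a relatively compact subgroup. So the $W_1$-components of the elements of $K_Q$ lie in an open compact subgroup $K_W$, normalized by $\pi(K_Q) \subset L(\Af)$ and by $w(-1)$. Let $X'$ be the mixed Shimura variety of level $K_W \rtimes \pi(K_1) \supset K_1$. The inclusion $G_1 \subset P_1$ defines $e$, and conjugation by $w(-1)$ defines $\iota$.

An element $\gamma \in H_Q \cap P_1(\Af)\kappa$, with $\kappa \in K_Q$, acts on $X$ by
$[(x,p_1)] \mapsto [(\gamma x, \gamma p_1 \kappa^{-1})]$ \cite[Lemma~1.4]{BW}. The same formula defines an action on $X'$. There, $\gamma$ and $\kappa$ may be replaced by their components in $L$. Hence the action respects $e$ and $\iota$, and it induces the adjoint action of $L$ on the Lie algebras. To obtain $\tilde X' \to X'$, choose the subgroup of $\tilde W_1(\Af)$ first, and let $K_W$ be its image.
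\end{proof}

\section{Statement of the main result}\label{s2}

Let $U$ be smooth and of finite type, and $B$ an Abelian scheme over $U$. By \cite{DeM,K} (see \cite[Thm.~3.3]{AHP}), there is an equivalence of algebras
\[
h(B/U) \simeq \Sym\bigl(H^1(B)[-1]\bigr) = \bigoplus_n H^n(B)[-n], \qquad H^n(B) = \textstyle\bigwedge^n H^1(B),
\]
and multiplication by $2$ acts on $H^n(B)$ by $2^n$. We write $H_1(B)$ for the dual of $H^1(B)$. A polarization identifies it with $H^1(B)(1)$.

Let $\CA(U)$ be the full subcategory of the homotopy category of $\DM(U)$ of direct factors of finite sums of motives $f_*H^n(B)(m)$. Here $f: U' \to U$ is finite \'etale, and $B$ is an Abelian scheme over $U'$. Its objects realize to local systems in degree zero. Let $\bA(U)$ be the quotient of $\CA(U)$ by the morphisms with zero realization. This is the category of \emph{homological motives of Abelian type}. A map between the realizations of two of its objects is \emph{algebraic} if it comes from a morphism in $\bA(U)$. A motive is \emph{split} if it is a finite direct sum of shifts of objects of $\CA(U)$.

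\begin{Prop}\label{abelian}
(a) The category $\bA(U)$ is Abelian semi-simple, and $\CA(U) \to \bA(U)$ has a tensor section $s$, unique up to isomorphism.\\
(b) Direct factors of split motives are split. A morphism of split motives is an isomorphism if its realization is.\\
(c) A split motive is a direct sum of shifts of smooth Chow motives.
\end{Prop}

This is essentially known; a proof is included in Section~\ref{s3}.

We have $rH_1(A) = \mu_K(\E)$. So $\mu_K$ of any \emph{tensor space}, by which we mean a finite sum of representations $\E^{\otimes m} \otimes (\E^\vee)^{\otimes n}$, is the realization of a given object of $\bA(M^K)$.

\begin{Def}
Consider the category whose objects are the tensor spaces, and whose morphisms are the $G$-maps $\phi$ such that $\mu_K(\phi)$ is algebraic. Let $\Rep^\alg G$ be its pseudo-Abelian hull. Denote by $\bar\mu_K: \Rep^\alg G \to \bA(M^K)$ the resulting tensor functor, and put $\mu_K^\mot := s \circ \bar\mu_K$.
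\end{Def}

On the boundary, we have the following, to be proved in Section~\ref{s4}.

\begin{Lem}\label{structures}
The local systems $\mu_1(\fw)$ and $\mu_1(\E)$ are the realizations of natural $\Delta_1$-equivariant objects of $\bA(S)$, denoted $\fw$ and $\bar\mu_1(\E)$. The bracket of $\fw$ and its action on $\bar\mu_1(\E)$ are algebraic.
\end{Lem}

Let $\mathcal{C}$ be the tensor category of $\Delta_1$-equivariant $\fw$-modules in $\bA(S)$. For $N \in \mathcal{C}$, we have the Chevalley--Eilenberg complex $C(\fw,N)$, with cohomology objects $H^q(\fw,N)$. Group cohomology in the Abelian category $\bA(S)$ \cite[Section~3]{BW} yields $\Delta$-equivariant objects $H^p(\HC,H^q(\fw,N))$. We regard them as objects of $\bA(M_1)$, by descent. Here is our main result.

\begin{Thm}\label{main}
(a) For every morphism $\phi$ of tensor spaces in $\Rep^\alg G$, the map $\mu_1(\phi)$ is algebraic. Thus $\mu_1$ lifts to a tensor functor $\bar\mu_1: \Rep^\alg G \to \mathcal{C}$, and
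\[
\mu_1^\mot H^p\bigl(\HC, H^q(W_1,\V)\bigr) := s\, H^p\bigl(\HC, H^q(\fw, \bar\mu_1 \V)\bigr) \in \CA(M_1)
\]
is a motive realizing to $\mu_1 H^p(\HC,H^q(W_1,\V))$.\\[1mm]
(b) There is an isomorphism in $\DM(M_1)$, natural in $\V \in \Rep^\alg G$,
\[
i^*j_*\,\mu_K^\mot(\V) \;\cong\; \bigoplus_{p,q} \mu_1^\mot H^p\bigl(\HC, H^q(W_1,\V)\bigr)[-p-q].
\]
(c) The isomorphism can be chosen to respect units, and to transform
\[
i^*j_*\,\mu_K^\mot(\V) \otimes i^*j_*\,\mu_K^\mot(\V') \longrightarrow i^*j_*\,\mu_K^\mot(\V \otimes \V')
\]
into the cup product of group and Lie algebra cohomology.
\end{Thm}

The proof is the object of Section~\ref{s7}. We first draw some consequences.

\begin{Cor}\label{pel}
Suppose that $G$ is the full group of similitudes of a PEL datum of type A or C, and $\E$ the standard representation. Then on the whole of $D^b(\Rep G)$,
\[
i^*j_* \circ \mu_K^\mot \;\cong\; \mu_1^\mot \circ R\Gamma(\HC,-) \circ R\Gamma(W_1,-) \circ \mathrm{Res}^G_Q ,
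\]
compatibly with products.
\end{Cor}

\begin{proof}
All $G$-invariant tensors are algebraic \cite[Thm.~8.6]{An}, so $\Rep^\alg G = \Rep G$. This category is semi-simple, hence its bounded derived category is that of its graded objects. The right hand side is the functor of Theorem~\ref{main}~(b), by \cite[Prop.~2.8]{BW}.
\end{proof}

In this case $\mu_K^\mot(\V)$ is Ancona's Chow motive, shifted so as to realize in degree zero. In type D, the theorem applies to the representations of the full, disconnected, group of similitudes. The next corollary does not require the projectors to be $G$-equivariant, and its second part applies to data of Abelian type.

\begin{Cor}\label{split}
(a) If $N$ is a direct factor of a Tate twist of $h(A^n/M^K)$, then $i^*j_*N$ is split.\\
(b) Let $f: M^K \to M'$ be the finite \'etale morphism induced by a morphism of Shimura data which is an isomorphism on adjoint groups, where $M'$ again satisfies $(+)$ and has neat level. For $N$ as in (a), every direct factor of $f_*N$ has split degeneration along every stratum of $(M')^*$.
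\end{Cor}

\begin{proof}
Part (a) follows from Theorem~\ref{main}, applied to the $\bigwedge^m((\E^\vee)^{\oplus n})$, and from Proposition~\ref{abelian}~(b). The morphism $f$ extends to a finite morphism of compactifications, and the reduced pre-image of a stratum is a disjoint union of strata, finite \'etale over it. So (b) follows from (a) by proper base change.
\end{proof}

Taking motivic cohomology, we obtain:

\begin{Cor}\label{coh}
For all $m$ and $n$, the group $H^n_{\CM}\bigl(M_1, i^*j_*\mu_K^\mot(\V)(m)\bigr)$ is isomorphic to
\[
\bigoplus_{p,q} H^{n-p-q}_{\CM}\bigl(M_1, \mu_1^\mot H^p(\HC,H^q(W_1,\V))(m)\bigr).
\]
If $\fv = 0$ and $\E_{-1} = 0$, as for the zero-dimensional strata of Siegel varieties, then $i^*j_*\mu_K^\mot(\V)$ is a direct sum of shifted pure Artin--Tate motives.
\end{Cor}

Let $\DN(U)$ be the ind-completion of the bounded derived category of Nori motivic sheaves, with its six operations \cite{IM,Te,Tu}.

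\begin{Var}\label{nori}
Suppose that $\E$ is faithful and that $k$ is a number field. Then $\mu_K$ lifts to a tensor functor $\Rep G \to \DN(M^K)$, and Theorem~\ref{main} holds in $\DN$ for all $\V \in \Rep G$.
\end{Var}

\begin{Rem}
(a) For $k = \C$, the Hodge realization \cite{Tu} of Theorem~\ref{main}~(b) gives back the statement of \cite[Thm.~2.6]{BW} for $\V \in \Rep^\alg G$. The shift $[-c]$ of loc.\ cit.\ is the difference between the perverse normalizations on $M^K$ and on $M_1$. Compatibility with products is not asserted in \cite{BW}.\\
(b) It was known that the left hand side of Theorem~\ref{main}~(b) is of Abelian type \cite{W3}, and which weights occur in it \cite{W3,W4}. Propositions~\ref{descent} and \ref{chart} below are a relative and multiplicative form of the main result of \cite{W2}.
\end{Rem}

\begin{Over}\label{over}
Section~\ref{s3} extends $s$ to a tensor functor $\Phi$ of stable $\infty$-categories. It turns complexes and differential graded algebras of homological motives into objects and algebras of $\DM$. In Section~\ref{s4}, we show that $h(X/S)$ is $\Phi C(\fw)$, as an algebra with $\Delta_1$-action.

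Sections~\ref{s5} and \ref{s6} write $i^*j_*$ as the $\Delta_1$-invariants of a lax monoidal functor $\Theta$, with $\Theta(\one) = h(X/S)$ and $\Theta(h(A/M^K)) = h(\tilde X/S)^{hY}$. This already shows that $\Theta$ takes split values on Kuga families, so that isomorphisms can be recognized after realization.

In Section~\ref{s7}, we construct an isomorphism $\Theta(\mu_K^\mot \V) \cong \Phi C(\fw,\bar\mu_1\V)$ of $\Theta(\one)$-modules for $\V = \E^\vee$. Both sides turn out to be tensor functors, and a rigidity lemma extends the isomorphism to all $\V$.
\end{Over}

\section{On the formalism of Abelian motives}\label{s3}

A \emph{Kimura category} is a rigid pseudo-Abelian tensor category with $\End(\one) = \Q$, in which every object is the sum of an object killed by an exterior power and an object killed by a symmetric power. We use the following facts \cite[Sections~9 and 16]{AK}, \cite[Section~4]{OS}. The morphisms $f$ with $\mathrm{tr}(f'f) = 0$ for all $f'$ form the largest proper tensor ideal $\mathcal{N}$. It is nilpotent in each endomorphism ring. The quotient by $\mathcal{N}$ is Abelian semi-simple, and the projection has a tensor section, unique up to isomorphism.

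\begin{proof}[Proof of Proposition~\ref{abelian}]
We may assume $U$ connected. Every object of $\CA(U)$ is killed by an exterior power, so $\CA(U)$ and the pseudo-Abelian hull of the split motives are Kimura categories.

(a) We must show that $\mathcal{N}$ is killed by $r$. Let $N$ be a finite sum of motives $f_*H^n(B)(m)$, and $\phi \in \End(N)$. The stalks of $r(\phi)$ are morphisms of Hodge structures \cite{Tu}. Polarizations of the Abelian schemes give an endomorphism $\phi^\dagger$ whose stalks are adjoint to those of $\phi$ with respect to polarizations of these Hodge structures. Thus $\mathrm{tr}(\phi^\dagger\phi) > 0$ unless $r(\phi) = 0$.

(b) The morphisms of split motives which vanish on the cohomology sheaves of the realization form a proper tensor ideal. It is therefore nilpotent in each endomorphism ring. The quotient is the category of graded objects of $\bA(U)$, on which $r$ is conservative. This gives the second claim. An idempotent of $\bigoplus N_n[-n]$ is congruent modulo the ideal, hence conjugate, to a sum of idempotents of the $N_n$. This gives the first claim.

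(c) The same argument shows that an idempotent of a sum of motives $f_*H^n(B)(m)$ is conjugate to one respecting the weights $n-2m$. Finally, $f_*H^n(B)(m)[2m-n]$ is a smooth Chow motive.
\end{proof}

Call an object of $\CA(U)$ \emph{effective} if it is a direct factor of a finite sum of motives $H^n(B)$, for Abelian schemes $B$ over $U$. Effective objects are stable under tensor products, and include $\one(-1)$ and $H_1(B)(-1)$. The following is the only information on motivic cohomology that we need.

\begin{Lem}\label{weightone}
If $N$ is effective, then $\Hom(\one, N(1)[-t]) = 0$ for $t > 0$, and $r$ is injective on $\Hom(\one,N(1))$.
\end{Lem}

\begin{proof}
For $N = H^n(B)$, the group in question is the eigenspace of $[2]^*$ for the eigenvalue $2^n$ in $H^{n-t}_\CM(B,\Q(1))$. Motivic cohomology of weight one is $\CO^*(B)_\Q$ in degree $1$, $\mathrm{Pic}(B)_\Q$ in degree $2$, and zero otherwise. The eigenvalue on units is $1$, and those on $\mathrm{Pic}(B)_\Q$ are $1$, $2$ and $4$. For $t \ge 0$, this leaves only $(n,t) = (2,0)$. The eigenspace then consists of symmetric rigidified line bundles. It injects into $\Hom(B,B^\vee)_\Q$, on which $r$ is injective.
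\end{proof}

For a semi-simple Tannakian category $\CL$, let $D(\CL)$ be the derived $\infty$-category of its ind-objects. In the next two proofs, $G' \subset \GL = \GL(\W)$ is a reductive, possibly disconnected, group over $\Q$, with $\W \neq 0$. The quotient $\GL/G'$ is smooth and affine. Let $\CO$ be its coordinate ring. Then $(\mathbb{T} \otimes \CO)^{\GL} = \mathbb{T}^{G'}$ for $\mathbb{T} \in \Rep \GL$. Moreover $\Omega^1_\CO$ is an equivariant direct factor of $\CO \otimes \mathfrak{gl}^\vee$, since $(\mathfrak{gl}/\Lie G')^\vee$ is a direct factor of the $G'$-module $\mathfrak{gl}^\vee$.

By classical invariant theory, an isomorphism between the values on $\W$ of two tensor functors on $\Rep \GL$ extends uniquely to a tensor isomorphism.

\begin{Lem}\label{lift}
Let $\mathcal{D}$ be a presentably symmetric monoidal stable $\Q$-linear $\infty$-category. Every tensor functor $s$ from $\Rep G'$ to the homotopy category of $\mathcal{D}$ is induced by a colimit preserving tensor functor $D(\Rep G') \to \mathcal{D}$.
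\end{Lem}

\begin{proof}
Let $d = \dim \W$. Iwanari's theorem \cite[Thm.~1.7 and Section~3]{I} says that colimit preserving tensor functors $D(\Rep \GL) \to \mathcal{D}$ correspond to objects with invertible $d$-th and vanishing $(d+1)$-st exterior power. Let $\Phi_0$ correspond to $s(\W)$. On $\Rep \GL$, it induces the restriction of $s$. The right adjoint of $\Phi_0$ maps $\one$ to an algebra $\mathcal{B}$, with
\[
(\mathbb{T} \otimes \pi_0\mathcal{B})^{\GL} = \Hom(\one, s\mathbb{T}).
\]
The maps $\mathbb{T}^{G'} \to \Hom(\one,s\mathbb{T})$ given by $s$ define an equivariant ring homomorphism $f: \CO \to \pi_0\mathcal{B}$.

The Postnikov tower of $\tau_{\ge 0}\mathcal{B}$ consists of square zero extensions \cite[7.4.1]{L}. The obstructions to lifting $f$ along it lie in the equivariant groups $\mathrm{Ext}^{n+1}_{\CO}(\Omega^1_\CO,\pi_n\mathcal{B})$, $n \ge 1$. They vanish because $\Omega^1_\CO$ is projective as an equivariant module. We get $\CO \to \mathcal{B}$, that is, a morphism of algebras $\Phi_0\CO \to \one$.

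Now $D(\Rep G')$ is the category of $\CO$-modules in $D(\Rep \GL)$. The functor $N \mapsto \one \otimes_{\Phi_0\CO} \Phi_0 N$ agrees with $s$ on restrictions of $\GL$-modules, and on $G'$-maps between them by the definition of $f$. Every representation of $G'$ is a direct factor of such a restriction.
\end{proof}

The next lemma is a variant of O'Sullivan's unique lifting theorem \cite[Section~4]{OS}.

\begin{Lem}\label{rigid}
Let $F_1,F_2: \Rep G' \to \mathcal{E}$ and $\omega: \mathcal{E} \to \mathcal{E}'$ be tensor functors between pseudo-Abelian tensor categories, with $\omega$ injective on $\End(F_1\W)$. Let $\beta: F_1\W \to F_2\W$ be an isomorphism. If $\omega(\beta)$ extends to a tensor isomorphism $\omega F_1 \cong \omega F_2$, then $\beta$ extends to a tensor isomorphism $F_1 \cong F_2$.
\end{Lem}

\begin{proof}
Use $\beta$ to identify the restrictions of $F_1$ and $F_2$ to $\Rep \GL$. Let $\mathcal{B}$ be the commutative ring with $\GL$-action defined by $(\mathbb{T} \otimes \mathcal{B})^{\GL} = \Hom(\one,F_1\mathbb{T})$. As before, $F_1$ and $F_2$ give equivariant homomorphisms $f_1,f_2: \CO \to \mathcal{B}$. We must show that they are equal.

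Let $\mathfrak{a} \subset \mathcal{B}$ be the equivariant ideal generated by the image of $f_1 - f_2$. It is finitely generated. By assumption, $\omega$ kills the morphisms in $(\mathbb{T} \otimes \mathfrak{a})^{\GL}$. Taking $\mathbb{T} = \mathfrak{gl}$, we get $(\mathfrak{gl} \otimes \mathfrak{a})^{\GL} = 0$, and in particular $\mathfrak{a}^{\GL} = 0$.

The map $f_1 - f_2$ induces an equivariant derivation $\CO \to \mathfrak{a}/\mathfrak{a}^2$. The space of such derivations is a direct factor of $(\mathfrak{gl} \otimes \mathfrak{a}/\mathfrak{a}^2)^{\GL} = 0$. Hence $\mathfrak{a} = \mathfrak{a}^2$, and $\mathfrak{a}$ is generated by an idempotent. This idempotent is unique, hence invariant, hence zero.
\end{proof}

We apply Lemma~\ref{lift} to the covering $\rho: S \to M_1$. Let $\CL_1 \subset \bA(M_1)$ be a full Abelian rigid tensor subcategory generated by finitely many objects, among them $\rho_*\one$ and $\one(1)$. Let $\CL \subset \bA(S)$ consist of the objects $N$ with $\rho_*N \in \CL_1$. We can make $\CL$ contain any given finite set of objects, and we shall tacitly do so.

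\begin{Prop}\label{phi}
There are colimit preserving tensor functors
\[
\Phi_1: D(\CL_1) \to \DM(M_1), \qquad \Phi: D(\CL) \to \DM(S),
\]
the second of them $\Delta$-equivariant, with an equivariant lax monoidal equivalence $\rho_*\Phi \simeq \Phi_1\rho_*$. The functor $\Phi_1$ induces $s$ on $\CL_1$. The functor $\Phi$ maps $\CL$ to $\CA(S)$, and lifts the inclusion of $\CL$ into $\bA(S)$.
\end{Prop}

\begin{proof}
On each connected component of $M_1$, the category $\CL_1$ is that of representations of a reductive group. So Lemma~\ref{lift} gives $\Phi_1$. The tensor powers of $\rho_*\one$ are Artin motives. The mapping spaces between Artin motives are discrete, and $r$ is injective on them. Hence $\Phi_1(\rho_*\one) \simeq \rho_*\one$ as algebras with $\Delta$-action. Since $\rho$ is finite \'etale, $D(\CL)$ and $\DM(S)$ are the categories of $\rho_*\one$-modules in $D(\CL_1)$ and $\DM(M_1)$. Define $\Phi$ as the functor induced on modules. The last claim holds because every $N$ is a direct factor of $\rho^*\rho_*N$.
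\end{proof}

Since $\CL$ is semi-simple, $\Phi$ maps bounded complexes of objects of $\CL$ to split motives. The stalk of $r\Phi$ at $x \in S(\C)$ is the functor induced on complexes by the fibre functor of $\CL$ at $x$.

\section{Motives of torus bundles}\label{s4}

Let $W$ be a unipotent group over $\Q$, $\Gamma \subset W(\Q)$ an arithmetic subgroup, and $\V$ a representation of $W$. The algebraic de Rham complex $\Omega^\bullet(W) \otimes \V$ is a resolution of $\V$, and its $W$-invariants form the complex $C(\Lie W,\V)$. This defines
\[
\nu: C(\Lie W,\V) \longrightarrow R\Gamma(\Gamma,\V).
\]
The map $\nu$ is lax monoidal in $\V$, and natural in $(W,\Gamma,\V)$. It is an equivalence, by Nomizu's theorem \cite{N} and d\'evissage. We normalize signs so that it induces the identity on $H^1$ when $W$ is Abelian and $\V$ is trivial.

Let $X'$ be a pointed torus bundle over $S$, and $\Xi$ the character group of its torus. In this section, $\fu$ and $\fv$ denote the motives $\Xi^\vee \otimes \one(1)$ and $H_1(B)$. Their sum $\fw(X') \in \bA(S)$ is functorial in $X'$, and realizes to the local system of Lie algebras of $X'$. The section $e$ makes $h(X'/S)$ an augmented algebra.

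\begin{Prop}\label{formal}
(a) The bracket of $\fw(X')$ is algebraic.\\
(b) There is a unique equivalence of augmented algebras
\[
\alpha: \Phi\, C(\fw(X')) \longrightarrow h(X'/S)
\]
whose stalk at every $x \in S(\C)$ is $\nu$.\\
(c) The mapping spaces between augmented algebras of this form are discrete, as are those between their stalks, and morphisms are determined by their stalks. Consequently, $\alpha$ and its identification with $\nu$ are coherently natural for all diagrams of pointed torus bundles, including those on which a group acts compatibly with the action of $\Delta$ on $S$.
\end{Prop}

\begin{proof}
Write $\fw = \fw(X')$. Every $\chi \in \Xi$ defines a line bundle on $B$, which is rigidified by $e$ and symmetric by $\iota$. So $[2]^*$ multiplies its class by $4$, and the Chern classes define a morphism
\[
c: \fu^\vee[-2] \longrightarrow H^2(B)[-2]
\]
into the augmentation ideal of $h(B/S)$. The tautological trivializations on $X'$ restrict to the rigidifications along $e$. They give a morphism of augmented algebras
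\begin{equation}\label{pushout}
\Sym(\fv^\vee[-1]) \otimes_{\Sym(\fu^\vee[-2])} \one \longrightarrow h(X'/S).
\end{equation}
It is an equivalence. Indeed, by the projection formula it is the direct image of a morphism over $B$, and locally on $B$ that morphism is the equivalence $\Sym(\fu^\vee[-1]) \simeq h(T)$.

With the appropriate sign, $c$ realizes to the transgression of $X'_x \to B_x$, which is the Chevalley--Eilenberg differential $\fu^\vee \to \bigwedge^2 \fv^\vee$. This proves (a). It also shows that $C(\fw)$ is the push-out \eqref{pushout}, formed in $D(\CL)$. By Lemma~\ref{weightone}, $\Phi$ maps the class of $c$ to $c$. We obtain an equivalence $\alpha$ of augmented algebras, which extends the standard map on $\fv^\vee$ and induces the standard map on the fibre $T$ over the zero section.

Next, let $R' = \Phi C(\fw')$ be a second such algebra. Its augmentation ideal is $\fm = \bigoplus_{q \ge 1} \Phi H^q(\fw')[-q]$. By the push-out presentation, there is a map
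\[
\Map(\Phi C(\fw),R') \longrightarrow \Map(\fv^\vee[-1],\fm),
\]
whose non-empty fibres are torsors under $\Map(\fu^\vee[-1],\fm)$. We have
\[
\pi_t \Map(\fw^\vee[-1],\fm) = \bigoplus_{q \ge 1} \Hom\bigl(\one, \fw \otimes \Phi H^q(\fw')[1-q-t]\bigr).
\]
The motives $\fw(-1)$ and $\Phi H^q(\fw')$ are effective. By Lemma~\ref{weightone}, this group vanishes for $t>0$, and for $t=0$ it equals $\Hom_{\bA(S)}(\fw^\vee,H^1(\fw'))$. The same computation applies to the stalks. So all mapping spaces are discrete. Two morphisms with the same stalks agree on $\fv^\vee$, and then differ by a morphism $\fu^\vee \to H^1(\fw')$ with zero realization, so they are equal. This proves the first sentence of (c), and the uniqueness in (b).

It remains to compute the stalks of $\alpha$. Note that $H^1(\fw)$ is the sum of $\fv^\vee$ and a sub-object of $\fu^\vee$, and that restriction to $T$ is injective on the latter. Thus two morphisms $\Phi C(\fw) \to h(X'/S)$ which agree on $\fv^\vee$ and on $T$ differ by a morphism $\fu^\vee \to \fv^\vee$. In $\bA(S)$, such a morphism is zero for reasons of weights. Applying this to $\alpha$ and its conjugate by $\iota$, we see that $\alpha$ commutes with $\iota$. So does $\nu$, by naturality. Hence $\alpha_x$ and $\nu$ differ by a linear map $\fu_x^\vee \to \fv_x^\vee$ commuting with $\iota$. As $\iota$ acts by $+1$ on the source and by $-1$ on the target, this map is zero.

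Finally, naturality of $\nu$ implies that of $\alpha$. No coherences need to be checked, since the algebras involved span an ordinary category.
\end{proof}

\begin{Lem}\label{isogeny}
The morphisms of Lemma~\ref{pointed} induce equivalences $h(X'/S) \simeq h(X/S)$ and $h(\tilde X'/S) \simeq h(\tilde X/S)$.
\end{Lem}

\begin{proof}
Let $B \to B'$ be the morphism induced on the bases of the torus torsors. Locally on $B$, the morphism $X \to X' \times_{B'} B$ is an isogeny of tori. So it induces an equivalence on relative motives. \'Etale locally on $S$, the morphism $B \to B'$ is an isogeny, so $h(B'/S) \simeq h(B/S)$. Since $h(X'/B')$ is an iterated extension of shifted Tate objects, it follows that $h(X'/S) \simeq h(X' \times_{B'} B/S)$. The same argument applies to $\tilde X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{structures}]
Define the motives $\fw := \fw(X')$ and $\tilde\fw := \fw(\tilde X')$. Their brackets are algebraic by Proposition~\ref{formal}~(a). The action of $\tilde\Delta_1$, the projection $\tilde\fw \to \fw$ and the inclusion $\fw \to \tilde\fw$ are algebraic, because up to isogeny they come from homomorphisms of tori and of Abelian schemes. Let $\bar\mu_1(\E_{<0})$ be the kernel of the projection. It is an equivariant $\fw$-module.

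The local system $\mu_1(\E_0)$ is constant. Put $\bar\mu_1(\E) := \bar\mu_1(\E_{<0}) \oplus (\E_0 \otimes \one)$. For $y \in Y$ and $u \in \fw$, we have $u \cdot y = u - \mathrm{Ad}(y)u$ in $\tilde\fw$. So $u \mapsto u \cdot y$ is algebraic. Since $Y$ spans $\E_0$, the action of $\fw$ on $\bar\mu_1(\E)$ is algebraic.
\end{proof}

\section{Degeneration in torus embeddings}\label{s5}

In this section, $B$ is any smooth scheme of finite type, and $\pi: X \to B$ is a torsor under a split torus. Let $\Sigma$ be a smooth fan, possibly infinite, and $j_\Sigma: X \into X_\Sigma$ the relative torus embedding. Let $\FT \subset \Sigma$ be a subset such that:
\begin{enumerate}
\item[(i)] every cone of $\Sigma$ with a face in $\FT$ belongs to $\FT$;
\item[(ii)] the union $\mathfrak{D}$ of the relative interiors $\sigma^\circ$, $\sigma \in \FT$, is contractible, and each of its points has a neighbourhood meeting only finitely many $\sigma \in \FT$.
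\end{enumerate}
The strata indexed by $\FT$ form a closed subscheme $Z$ of $X_\Sigma$. Let $\pi_Z: Z \to B$ be the projection. The following is the motivic form of a computation in \cite[Section~2]{P2} and \cite[Section~6]{BW}.

\begin{Prop}\label{toric}
Restriction induces an equivalence
\[
\pi_*\one \longrightarrow \pi_{Z*}\bigl((j_{\Sigma *}\one)|_Z\bigr).
\]
The same holds for sheaves on the complex points, with any local system on $X(\C)$ in place of $\one$.
\end{Prop}

\begin{proof}
For $\sigma \in \FT$, let $X_\sigma \subset X_\Sigma$ be the open subscheme defined by $\sigma$ and its faces, and $Z_\sigma := Z \cap X_\sigma$. The $Z_\sigma$ form an open covering of $Z$. The intersection $Z_\sigma \cap Z_\tau$ equals $Z_{\sigma \cap \tau}$ if $\sigma \cap \tau \in \FT$, and is empty otherwise. By Zariski descent, the target is the limit, over the ordered set $\FT$, of the direct images from the $Z_\sigma$.

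The nerve of $\FT$ is contractible. Indeed, the sets $\bigcup_{\tau \supset \sigma} \tau^\circ$ are star-shaped, they are open in $\mathfrak{D}$ by (ii), and they cover $\mathfrak{D}$. The intersection of two of them is a union of others. So the nerve is weakly equivalent to $\mathfrak{D}$. It therefore suffices to prove the claim for each $Z_\sigma \subset X_\sigma$ separately.

Let $t$ be the projection of $X_\sigma$ to its closed stratum $O$, which lies in $Z_\sigma$. We show that the map is an equivalence already after applying $t_*$. Locally on $O$, we have $X_\sigma = \mathbb{A}^n \times O$ and $X = \mathbb{G}_m^n \times O$, and $Z_\sigma$ is a union of coordinate subspaces. Consider the thick subcategory generated by the Tate twists of the unit objects of the coordinate subspaces. It is stable under tensor products. It contains $j_{\Sigma*}\one$ by purity, and the unit object of $Z_\sigma$ by Mayer--Vietoris. Hence it contains their tensor product, which is $(j_{\Sigma*}\one)|_{Z_\sigma}$. For every object $N$ of this subcategory, $t_*N \to N|_O$ is an equivalence, by homotopy invariance. The two objects have the same restriction to $O$, whence the claim.

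For sheaves, both complexes are invariant under the positive real dilations of $\C^n$, so again $t_*N \simeq N|_O$ \cite[Prop.~3.7.5]{KS}.
\end{proof}

\section{Strata in toroidal compactifications}\label{s6}

We return to the situation of Section~\ref{s1}. Choose a smooth projective toroidal compactification $\bar\jmath: M^K \into \bar M$ as in \cite[(3.9)]{P2}, and let $b: \bar M \to (M^K)^*$ be the projection. The boundary is a union of smooth divisors $D_1,\dots,D_m$ with normal crossings, indexed by the classes of rays of the cone decomposition.

Let $\FT$ be the set of cones whose interior lies in the open convex cone of $(P_1,\FX_1)$, and $\Sigma$ the set of their faces. They are stable under $\Delta_1$, and satisfy conditions (i) and (ii) of Section~\ref{s5}. We get $Z \subset X_\Sigma$, and from now on $\pi_Z$ denotes the projection $Z \to S$. Let $D'_l \subset X_\Sigma$ be the sum of the toric divisors in the class $l$. There is a $\Delta_1$-invariant morphism $z: Z \to \bar M$ over $k$ with the following properties.
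\begin{enumerate}
\item[(A)] It makes $Z$ a Zariski locally trivial $\Delta_1$-covering of $b^{-1}(M_1)_{\mathrm{red}}$, and $b z = i \rho \pi_Z$.
\item[(B)] It extends to an invariant local isomorphism from the formal completion of $X_\Sigma$ along $Z$ to that of $\bar M$ along $b^{-1}(M_1)$. The pre-image of $D_l$ is $D'_l$.
\item[(C)] Over $\C$, this extension is induced by a holomorphic map from a neighbourhood $\mathfrak{U}$ of $Z(\C)$ to $\bar M(\C)$, which is locally biholomorphic near $Z(\C)$. On
\[
\mathfrak{U} \cap X(\C) = P_1(\Q) \backslash \bigl(\FX^+ \times P_1(\Af)/K_1\bigr),
\]
it is given by $[(x,p_1)] \mapsto [(x,p_1g)]$. Here $\FX^+ \subset \FX_1$ is open, and meets each of the contractible components of $\FX_1$ in a contractible set.
\end{enumerate}
This is Pink's description of the boundary \cite[4.15, 6.13, 6.21, 7.3, 7.17, 9.37, 12.4]{P1}, in the form given in \cite[(3.10)]{P2} and \cite[Section~8]{BW}. The results of \cite{P1} are stated for mixed Shimura data, as are the complements of \cite[Section~1]{W1}, which give the freeness of the action.

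They thus apply to $A$. By \cite[6.25, 9.33, 12.4]{P1}, we can choose a compactification $\bar A$ of the same kind such that $a$ extends to $\bar a: \bar A \to \bar M$. Then (A)--(C) hold for $\tilde Z \subset \tilde X_{\tilde\Sigma}$, the group $\tilde\Delta_1$ and the projection $b\bar a$. The morphism $\tilde X \to X$ extends to the torus embeddings, compatibly with $\bar a$. In particular, there are integers $n_{ll'} \ge 0$, read off from the map of fans, such that $D_l$ and $D'_l$ pull back to $\sum n_{ll'}\tilde D_{l'}$ and $\sum n_{ll'}\tilde D'_{l'}$.

\begin{Def}
Put $\Theta := \pi_{Z*}\, z^*\, \bar\jmath_*$. This is a lax monoidal functor from $\DM(M^K)$ to $\Delta_1$-equivariant motives on $S$. Define $\tilde\Theta$ on $\DM(A)$ in the same way. Denote by $\Theta_B$ and $\tilde\Theta_B$ the corresponding functors for sheaves on the complex points.
\end{Def}

These functors commute with Tate twists. Adjunction gives a lax monoidal transformation $r\Theta \to \Theta_B r$, and likewise for $\tilde\Theta$.

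\begin{Prop}\label{descent}
There are lax monoidal equivalences
\[
i^*j_* \simeq (\rho_*\Theta)^{h\Delta_1}, \qquad \Theta\, a_* \simeq \tilde\Theta^{hY},
\]
the second of them $\Delta_1$-equivariant. The same holds for sheaves, compatibly with $r$.
\end{Prop}

\begin{proof}
By proper base change, $i^*j_*N$ is the direct image of the restriction of $\bar\jmath_*N$ to $b^{-1}(M_1)$. By (A) and Zariski descent, this restriction is the $\Delta_1$-invariants of $z_*z^*\bar\jmath_*N$. Direct images commute with limits, whence the first formula.

The morphism $Y \backslash \tilde Z \to (Z \times_{\bar M} \bar A)_{\mathrm{red}}$ is an equivariant map between two $\Delta_1$-coverings of $\tilde\Delta_1 \backslash \tilde Z$. So it is an isomorphism. The second formula follows from proper base change for $\bar a$, and from descent along $\tilde Z \to Y \backslash \tilde Z$.
\end{proof}

By (C), the inclusion of $\mathfrak{U} \cap X(\C)$ into $X(\C)$ is a homotopy equivalence. So a local system $\CV$ on $M^K(\C)$ determines an equivariant local system $\CV_X$ on $X(\C)$. For $\CV = \mu_K(\V)$, it is the one attached to the restriction of $\V$ to $Q$. By (C) and Proposition~\ref{toric}, we obtain an equivalence
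\begin{equation}\label{betti}
\pi_*\CV_X \simeq \Theta_B(\CV).
\end{equation}
It is equivariant, and lax monoidal in $\CV$. There is an analogous equivalence for $A$, and the two are compatible with pull-back along $a$.

\begin{Prop}\label{chart}
There are equivalences of equivariant algebras
\[
h(X/S) \simeq \Theta(\one), \qquad h(\tilde X/S) \simeq \tilde\Theta(\one),
\]
compatible with each other, and compatible with \eqref{betti} under $r$.
\end{Prop}

\begin{proof}
Let $I$ be the scheme classifying a point of $\bar M$, a point of $X_\Sigma$, and for each $l$ an isomorphism between the fibres of $\CO(D_l)$ and $\CO(D'_l)$ at these points which matches the canonical sections. Thus $I$ is the fibre product of $\bar M$ and $X_\Sigma$ over the stack $[\mathbb{A}^1/\mathbb{G}_m]^m$. Both factors are smooth over this stack, because the divisors are smooth and have normal crossings. Hence both projections from $I$ are smooth. The pre-images of $M^K$ and of $X$ are the same open subscheme $I^\circ$. By (B), there is an equivariant morphism $Z \to I$ lifting both $z$ and the inclusion into $X_\Sigma$.

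To a diagram $(U \subset \bar U \leftarrow Z')$, with $Z'$ an $S$-scheme, attach the algebra in $\DM(S)$ obtained from $\one_U$ by direct image to $\bar U$, inverse image to $Z'$, and direct image to $S$. This is a contravariant functor of the diagram. Apply it to the equivariant morphisms
\begin{multline*}
(M^K \subset \bar M \leftarrow Z) \longleftarrow (I^\circ \subset I \leftarrow Z) \\
\longrightarrow (X \subset X_\Sigma \leftarrow Z) \longrightarrow (X \subset X_\Sigma = X_\Sigma).
\end{multline*}
The two ends give $\Theta(\one)$ and $h(X/S)$. The first two arrows give equivalences by smooth base change, and the third by Proposition~\ref{toric}.

The same construction applies to $A$. The integers $n_{ll'}$ define an equivariant morphism $\tilde I \to I$, hence a morphism between the two chains of diagrams. This gives the first compatibility. The holomorphic map of (C) defines a section of $I \to X_\Sigma$ near $Z(\C)$, which extends $Z \to I$ and whose other projection is that map. This gives the second.
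\end{proof}

\section{Proof of the main result}\label{s7}

Put $R := \Theta(\one)$. By Proposition~\ref{chart}, Lemmata~\ref{pointed} and \ref{isogeny}, and Proposition~\ref{formal}, there are compatible equivalences of equivariant algebras
\begin{equation}\label{R}
R \simeq \Phi C(\fw), \qquad \tilde\Theta(\one) \simeq \Phi C(\tilde\fw),
\end{equation}
whose stalks are given by $\nu$. Here and below, we identify the cohomology of the fibres of $X$ and $X'$ with coefficients in an algebraic representation, as we may by Nomizu's theorem. We do the same for $\tilde X$ and $\tilde X'$.

Let $\CK \subset \bA(M^K)$ be the full Abelian rigid tensor subcategory generated by $H_1(A)$. It contains the image of $\bar\mu_K$. Every object of $s(\CK)$ is a direct factor of a finite sum of Tate twists of the $H^1(A)^{\otimes n}$.

\begin{Lem}\label{thetasplit}
For $N \in s(\CK)$, the motive underlying $\Theta(N)$ is split, and $r\Theta(N) \to \Theta_B(rN)$ is an equivalence.
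\end{Lem}

\begin{proof}
By Proposition~\ref{abelian}~(b), it suffices to prove both claims for $N = h(A^n/M^K)$. Since $A^n$ is the Kuga family of $\E^{\oplus n}$, we may take $n=1$. The group $Y$ has a finite classifying space, so Proposition~\ref{descent} and \eqref{R} give
\[
\Theta(h(A/M^K)) \simeq \bigl(\Phi C(\tilde\fw)\bigr)^{hY} \simeq \Phi\bigl(C(\tilde\fw)^{hY}\bigr).
\]
This is split. By Proposition~\ref{chart}, the map $r\tilde\Theta(\one) \to \tilde\Theta_B(\Q)$ is an equivalence. Taking $Y$-invariants gives the second claim.
\end{proof}

Let $\CM$ be the tensor category of $R$-modules in $\Delta_1$-equivariant motives on $S$. The functor $\Theta$ takes values in $\CM$. For $N \in \mathcal{C}$ with underlying motive in $\CL$, put
\[
F(N) := \Phi C(\fw,N) \in \CM .
\]
The weight filtration of $N$ consists of submodules, and $\fw$ acts trivially on its graded objects. For a trivial module, $F(N) = R \otimes \Phi(N)$. By d\'evissage, $F$ is therefore a tensor functor, and the augmentation gives $\one \otimes_R F(N) \simeq \Phi(N)$.

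For $x \in S(\C)$, let $\omega_x$ be the tensor functor on $\CM$ given by the stalk at $x$ of $r(\one \otimes_R -)$. Choose a point $y \in X(\C)$ above $e(x) \in X'(\C)$. The stalk of the augmentation of $R$ is evaluation at $y$. For a unipotent local system $\CV'$ on $X_x$, d\'evissage shows that evaluation induces
$\Q \otimes_{R\Gamma(X_x,\Q)} R\Gamma(X_x,\CV') \simeq \CV'_y$.
So Lemma~\ref{thetasplit} and \eqref{betti} give, naturally in $N \in s(\CK)$,
\begin{equation}\label{fibre}
\omega_x\Theta(N) = \bigl((rN)_X\bigr)_y .
\end{equation}

\begin{Prop}\label{generator}
The restriction of $\Theta: \DM(M^K) \to \CM$ to $s(\CK)$ is a tensor functor. There is an isomorphism
\[
\beta: F(\bar\mu_1\E^\vee) \longrightarrow \Theta(H^1(A))
\]
in $\CM$ such that, for all $x$, the map $\omega_x(\beta)$ is the identity of $\E^\vee$ under \eqref{fibre}.
\end{Prop}

\begin{proof}
The affine functions on $\E$ form a representation $\mathbb{F}$ of $\E \rtimes G$, with an exact sequence
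\begin{equation}\label{affine}
0 \longrightarrow \Q \longrightarrow \mathbb{F} \longrightarrow \E^\vee \longrightarrow 0 .
\end{equation}
As a representation of $G$, it is $\Q \oplus \E^\vee$. The actions of $\E_{<0}$ and of $Y$ are given by the pairing of $\E$ with $\E^\vee$. By Lemma~\ref{structures} and its proof, \eqref{affine} therefore defines an exact sequence of $\tilde\Delta_1$-equivariant $\tilde\fw$-modules in $\CL$. Inflation and the connecting morphism give
\begin{equation}\label{connecting}
C(\fw,\bar\mu_1\E^\vee) \longrightarrow C(\tilde\fw,\bar\mu_1\E^\vee) \longrightarrow C(\tilde\fw)[1].
\end{equation}
This is a $\tilde\Delta_1$-equivariant morphism of $C(\fw)$-modules, and $Y$ acts trivially on its source. Apply $\Phi$, and use \eqref{R} and Proposition~\ref{descent}. We get
\[
F(\bar\mu_1\E^\vee) \longrightarrow \tilde\Theta(\one)^{hY}[1] = \Theta(h(A/M^K))[1].
\]
Define $\beta$ by composing with the projection to $\Theta(H^1(A))$.

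We compute the stalk of $r(\beta)$. The sequence \eqref{affine} defines an extension of local systems on $A(\C)$, that is, a morphism $\delta: a^*\mu_K(\E^\vee) \to \Q[1]$. Its adjoint $\mu_K(\E^\vee) \to a_*\Q[1]$, followed by the projection to $rH^1(A)$, is the canonical identification up to sign. We normalize the connecting morphisms so that the sign is $+$.

The maps $\nu$ and \eqref{betti} are natural with respect to exact sequences, to $\tilde X \to X$, and to the action of $Y$. By Proposition~\ref{formal}~(c), so is the identification of the stalks of \eqref{R} with $\nu$. Hence they carry the stalk of \eqref{connecting} to that of
\[
\Theta_B(\mu_K\E^\vee) \longrightarrow \tilde\Theta_B(a^*\mu_K\E^\vee) \xrightarrow{\ \delta\ } \tilde\Theta_B(\Q)[1].
\]
By Proposition~\ref{descent}, the induced map to the $Y$-invariants is $\Theta_B$ of the adjoint of $\delta$. Therefore the stalk of $r(\beta)$ is
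\[
\nu: C(\fw,\E^\vee) \longrightarrow R\Gamma\bigl(X_x, \mu_K(\E^\vee)_X\bigr),
\]
as a morphism of modules. Since $\nu$ commutes with evaluation at the base point, $\omega_x(\beta)$ is the identity.

For $n \ge 0$, consider the composition
\[
F\bigl(\bar\mu_1(\E^\vee)^{\otimes n}\bigr) \xrightarrow{\ \beta^{\otimes n}\ } \Theta(H^1(A))^{\otimes_R n} \longrightarrow \Theta\bigl(H^1(A)^{\otimes n}\bigr).
\]
The maps $\nu$ and \eqref{betti} are multiplicative, so its stalks are the equivalences $\nu$ for $(\E^\vee)^{\otimes n}$. Its source and target are split, by Lemma~\ref{thetasplit}. By Proposition~\ref{abelian}~(b), it is an isomorphism. For $n=1$, this says that $\beta$ is an isomorphism. It follows that $\Theta$ is monoidal on the $H^1(A)^{\otimes n}$, hence on their twists, sums and direct factors.
\end{proof}

\begin{Prop}\label{extension}
There is a tensor functor $\gr: \CK \to \mathcal{C}$ with $\gr H_1(A) = \bar\mu_1(\E)$, such that $r\gr\bar\mu_K(\phi) = \mu_1(\phi)$ for all morphisms $\phi$ of tensor spaces in $\Rep^\alg G$. The isomorphism $\beta$ extends to a tensor isomorphism $F \circ \gr \cong \Theta \circ s$.
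\end{Prop}

\begin{proof}
For a tensor space $\mathbb{T}$, put $\gr \bar\mu_K(\mathbb{T}) := \bar\mu_1(\mathbb{T})$. By Proposition~\ref{generator}, $\beta$ induces isomorphisms $\beta_{\mathbb{T}}: F(\bar\mu_1\mathbb{T}) \to \Theta(s\bar\mu_K\mathbb{T})$, with $\omega_x(\beta_{\mathbb{T}})$ the identity. Let $f: \bar\mu_K\mathbb{T} \to \bar\mu_K\mathbb{T}'$ be any morphism in $\CK$. Define $\gr f$ as the class in $\bA(S)$ of
\[
\one \otimes_R \bigl(\beta_{\mathbb{T}'}^{-1} \circ \Theta(sf) \circ \beta_{\mathbb{T}}\bigr): \Phi(\bar\mu_1\mathbb{T}) \longrightarrow \Phi(\bar\mu_1\mathbb{T}').
\]
It is $\Delta_1$-equivariant. By \eqref{fibre}, its stalk at $x$ is the stalk at $y$ of the morphism of local systems $(rf)_X$. So it commutes with $\pi_1(X_x,y)$, hence with $\fw$. If $f = \bar\mu_K(\phi)$, this stalk is $\phi$. Passing to direct factors, we obtain $\gr$. By construction, $\omega_x(\beta)$ extends to a tensor isomorphism $\omega_x F \gr \cong \omega_x \Theta s$.

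For the second claim, we may replace $M_1$ by one of its connected components. Since $(M^K)^*$ is normal, that component lies in the closure of a single component of $M^K$, by which we may replace $M^K$. If $\E = 0$, there is nothing to prove. Otherwise, $\CK$ is the category of representations of a reductive subgroup of $\GL(\E)$. By Lemma~\ref{rigid}, it suffices to show that $\omega_x$ is injective on $\End_\CM(F(\bar\mu_1\E))$.

Put $N := \bar\mu_1(\E \otimes \E^\vee)$. Since $F$ is a tensor functor, this endomorphism ring is $\pi_0$ of the $\Delta_1$-invariants of the space
\[
\Map_{\DM(S)}\bigl(\one,\Phi C(\fw,N)\bigr) \simeq \prod_{q \ge 0} \Map_{\DM(S)}\bigl(\one, \Phi H^q(\fw,N)[-q]\bigr).
\]
The motives $\fw^\vee$, $\bar\mu_1(\E^\vee)$ and $\bar\mu_1(\E)(-1)$ are effective. Hence so are the $H^q(\fw,N)(-1)$. By Lemma~\ref{weightone}, the space is discrete, and it injects into the global sections of $rN$. The group $\Delta_1$ permutes the connected components of $S$ transitively. So an invariant element is determined by its stalk at $x$, which is its image under $\omega_x$.
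\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) follows from Proposition~\ref{extension}, with $\bar\mu_1 = \gr \circ \bar\mu_K$. The statement on realizations holds because $r$ is exact on $\bA(S)$ and $H^q(\fw,\V) = H^q(W_1,\V)$.

Write $C := C(\fw,\bar\mu_1\V)$. Propositions~\ref{descent}, \ref{extension} and \ref{phi}, and the finiteness of the classifying space of $\Delta_1$, give isomorphisms of lax monoidal functors of $\V$
\[
i^*j_*\,\mu_K^\mot(\V) \cong \bigl(\rho_*\Theta\mu_K^\mot(\V)\bigr)^{h\Delta_1} \cong (\rho_*\Phi C)^{h\Delta_1} \cong \Phi_1\bigl((\rho_*C)^{h\Delta_1}\bigr).
\]
It remains to compute $(\rho_*C)^{h\Delta_1}$ in $D(\CL_1)$.

The group $\HC$ acts semi-simply on every representation of $L$. Indeed, it is an arithmetic subgroup of a reductive group. The neutral component of its Zariski closure is normalized by the rational points of that group, so it is normal in the neutral component, hence reductive.

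Consider the $\Delta_1$-equivariant objects of $\CL$ on whose stalks $\HC$ acts semi-simply. They form a tensor category which contains the terms of $C$. It is semi-simple: $\CL$ is semi-simple, $\Q[\HC]$ acts on each object through a semi-simple algebra, and $\Delta$ is finite. In the homotopy category of complexes in this category, there is thus a unique isomorphism
\[
C \cong \bigoplus_q H^q(\fw,\bar\mu_1\V)[-q]
\]
inducing the identity on cohomology. By uniqueness, it is natural and multiplicative.

The $p$-th cohomology object of $(\rho_*H^q(\fw,\bar\mu_1\V))^{h\Delta_1}$ is the descent to $M_1$ of $H^p(\HC,H^q(\fw,\bar\mu_1\V))$, and the product on these objects is the cup product. Since $\CL_1$ is semi-simple, a bounded complex in $D(\CL_1)$ is naturally and multiplicatively isomorphic to the sum of its shifted cohomology objects. Finally, $\Phi_1$ induces $s$ on $\CL_1$. This proves (b) and (c).
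\end{proof}

\begin{proof}[Proof of Variant~\ref{nori}]
By \cite{Tu}, $r$ factors through a tensor functor $\DM \to \DN$ compatible with the six operations. This functor transports the structure of $h(B/U)$, the polarizations and the Chern classes to $\DN$. Moreover, $\DN$ has a $t$-structure for which $r$ is $t$-exact, and faithful on the constructible objects of the heart. So if we define $\CA(U)$ inside $\DN(U)$, then it lies in the heart, we have $\CA(U) = \bA(U)$, and Lemma~\ref{weightone} is immediate. Apart from the six operations and the Hodge realization, no other property of $\DM$ has been used. Thus Theorem~\ref{main} holds in $\DN$, with ``algebraic'' meaning ``induced by a morphism of Nori motives''.

As $\E$ is faithful, it remains to show that every $G$-invariant $t$ in a tensor space is algebraic in this sense. Let $N$ be the Nori motive of the tensor space. Choose a finite closed reduced subscheme $P$ of $M^K$ meeting every geometric component. Then $H^0(M^K,N)$ is a sub-motive of $H^0(P,N)$.

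The restriction of $\mu_K(t)$ to $P$ is a Hodge class on a power of $A|_P$. By Andr\'e's theorem \cite[Thm.~0.6.2]{A}, it is motivated. It is Galois invariant, since $t$ also defines a section of the $\ell$-adic canonical construction over $k$. Pure Nori motives are Andr\'e motives \cite[Thm.~6.4.1]{Ar}, so we get a morphism $\one \to H^0(P,N)$. It factors through $H^0(M^K,N)$ because its realization does. This is the required morphism $\one \to N$.
\end{proof}

\begin{Rem}
(a) The isomorphism of Theorem~\ref{main} is natural in $\V$. It therefore extends, by tensor product and passage to direct factors, to coefficients in any field of characteristic zero.\\
(b) Our construction involves the choices of $w$, of $\Phi$ and of cone decompositions. We have not proved that the isomorphism is independent of them, nor that its Hodge realization is the particular isomorphism constructed in \cite{BW}.
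\end{Rem}

\end{document}
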